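# The signed tensor product formula by moving one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Hetyei and Hinson proved that the Tutte polynomial of a signed tensor product $M\otimes_\pm N$ is obtained from that of $M$ by a substitution. We give a short proof from the definitions, including the fact that the substitution is well defined. The proof compares what happens when the distinguished edge comes first in the edge order with what happens when it comes last. It works over any commutative ring and uses no division. We also show that the formula holds in the most general Bollobás–Riordan ring.

## 1. The theorem

Graphs are finite and connected, may have loops and parallel edges, and come with a linear order on their edges. An edge is *ordinary* if it is neither a loop nor a bridge. So each edge has one of three *types*: loop, bridge or ordinary. Matroids and disconnected graphs are treated in Section 4.

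**The polynomial $T$.** Let $R$ be a commutative ring. Each edge $g$ carries a *weight* $w_g=(x_g,y_g,A_g,B_g)\in R^4$.

Fix a spanning tree $P$. Distinct edges $g,h$ are *exchangeable* if $P\,\triangle\,\{g,h\}$ is also a spanning tree. Equivalently, one of them lies outside $P$ and closes a cycle through the other. An edge is *active* if it is not exchangeable with an earlier edge. The edge $g$ contributes the following factor.

| | active | inactive |
|---|---|---|
| $g\in P$ | $x_g$ | $A_g$ |
| $g\notin P$ | $y_g$ | $B_g$ |

Then $T(G)$ is the sum, over all spanning trees of $G$, of the product of these factors.

**The polynomials $T_L$ and $T_C$.** Let $N$ be a graph with a distinguished ordinary edge $e$.

- $T_L=T_L(N,e)$ is defined like $T(N\setminus e)$, except that the tree edges on the cycle closed by $e$ count as inactive.
- $T_C=T_C(N,e)$ is defined like $T(N/e)$, except that a non-tree edge counts as inactive if the cycle it closes in $N$, with $e$ restored to the tree, contains $e$.

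Put
$$w(N)=\bigl(T(N\setminus e),\ T(N/e),\ T_L,\ T_C\bigr).$$

**Replacement.** Let $K$ be a graph with two distinct marked vertices. To *replace* an edge $f$ of $M$ by $K$, delete $f$ and identify the marked vertices with the ends of $f$, either way round. If $f$ is a loop, both are identified with its vertex. The edges of $K$ keep their weights and relative order, and take the place of $f$ in the order as one block. The marked vertices of $N\setminus e$ are the ends of $e$.

**Signed graphs.** Let $\mathbb Z[\Lambda]=\mathbb Z[x_\pm,y_\pm,A_\pm,B_\pm]$. In a signed graph, an edge of sign $\varepsilon$ has weight $w_\varepsilon=(x_\varepsilon,y_\varepsilon,A_\varepsilon,B_\varepsilon)$. The tensor product $M\otimes_\varepsilon N$ is obtained by replacing every edge of $M$ of sign $\varepsilon$ by a copy of $N\setminus e$. Let $I_1\subset\mathbb Z[\Lambda]$ be the ideal generated by
$$(x_+-A_+)B_--(x_--A_-)B_+\qquad\text{and}\qquad (y_+-B_+)A_--(y_--B_-)A_+ .$$

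**Theorem 1** (Diao–Hetyei–Hinson [6]). *Let $M$ and $N$ be signed graphs, let $e$ be an ordinary edge of $N$, and let $\varepsilon\in\{+,-\}$. The following hold in $\mathbb Z[\Lambda]/I_1$.*

*(a) The polynomials $T$, $T_L$ and $T_C$ do not depend on the edge order.*

*(b) The substitution*
$$x_\varepsilon\mapsto T(N\setminus e),\quad y_\varepsilon\mapsto T(N/e),\quad A_\varepsilon\mapsto T_L(N,e),\quad B_\varepsilon\mapsto T_C(N,e),$$
*which fixes the other four variables, defines a ring endomorphism $\sigma$.*

*(c) $T(M\otimes_\varepsilon N)=\sigma(T(M))$.*

Part (c) is the main theorem of [6], Theorem 5.2 in the arXiv numbering. Parts (a) and (b) are needed for it to make sense, so we prove them too. The hypothesis that $e$ is ordinary is implicit in [6] and explicit in [4, 5]. It cannot be dropped (Section 4).

## 2. Earlier work and what is new

The unsigned formula is due to Brylawski [3]. The weighted polynomial $T$ was studied by Zaslavsky [13] and by Bollobás and Riordan [1], who determined when it is independent of the order. Traldi [11] gave related formulas for weighted series and parallel connections.

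Theorem 1 was proved in [6] by tracking activities tree by tree. That method was carried over to coloured graphs in [7], to the unsigned formula in [8], and to relative Tutte polynomials in [4]. The recent paper [5] quotes the formula from [7]. The longest step in [6] is the proof of the identities
$$B_\varepsilon\bigl(T(N\setminus e)-T_L\bigr)=(x_\varepsilon-A_\varepsilon)T_C,\qquad A_\varepsilon\bigl(T(N/e)-T_C\bigr)=(y_\varepsilon-B_\varepsilon)T_L, \tag{$*$}$$
which give (b). The table compares that proof with ours.

| Step | In [6] | Here |
|---|---|---|
| The identities $(*)$ | An inductive determinant identity and two correspondences between spanning trees, checked in nine cases | Move $e$ from first place to last (Lemma 5) |
| Order independence of $T$ | Quoted from [1] | Proved (Lemma 4) |
| Order independence of $T_L,T_C$ | $(*)$, Cramer's rule, and primality of $I_1$ via determinantal rings | The same Lemma 4 |
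| The substitution formula | A five-case analysis of activities in the product | Deletion–contraction (Proposition 3) |

For polynomials defined as sums over all edge subsets, short replacement arguments are known; see Sokal [10] and Huggett–Moffatt [9, §3]. Deducing Theorem 1 from them takes three further steps. One embeds $\mathbb Z[\Lambda]/I_1$ in a ring where $x_\pm=A_\pm+uB_\pm$ and $y_\pm=B_\pm+vA_\pm$, as in [5]. One converts the tree sum into a subset sum. Finally, one identifies the activity-defined $T_L$ and $T_C$ with partial subset sums. Our proof needs none of these steps, and no count of components or ranks.

**What is new** is the proof. Its main new step is Lemma 5, which obtains $(*)$ in a few lines by giving $e$ two auxiliary weights. To our knowledge Corollary 6 is also new. It extends the formula to the most general Bollobás–Riordan ring, which [6] set aside in order to work in an integral domain.

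**What is borrowed.** Formula (1) below and the method of adjacent transpositions go back to Tutte [12], and appear in weighted form in [1]. Leaving $e$ untouched until the end of deletion–contraction is the idea of Brylawski's pointed polynomial [2]. Formula (2) is implicit in [4], where $e$ is given the label zero. The block order on the product is from [6], whose five-case argument establishes the signed case of Proposition 3. We prove everything we use.

## 3. The proof

Until Section 3.4, the ring $R$ and the weights are arbitrary.

### 3.1. The last edge and the first edge

**Lemma 2.** *If $g$ is the last edge of $G$, then*
$$T(G)=\begin{cases}x_g\,T(G/g)&\text{if $g$ is a bridge,}\\ y_g\,T(G\setminus g)&\text{if $g$ is a loop,}\\ A_g\,T(G/g)+B_g\,T(G\setminus g)&\text{if $g$ is ordinary.}\end{cases}\tag{1}$$
*If the ordinary edge $e$ is the first edge of $N$, then*
$$T(N)=x_e\,T_C+y_e\,T_L.\tag{2}$$

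*Proof.* The spanning trees containing a given edge correspond to those of the contraction, and the spanning trees avoiding it are those of the deletion. These correspondences preserve exchangeability among the other edges.

A last edge makes no other edge inactive. It is itself active exactly when it is exchangeable with nothing, that is, when it is a bridge or a loop. This gives (1).

A first edge $e$ is always active, and it makes inactive the edges exchangeable with it. If $e\in P$, these are the non-tree edges whose cycle contains $e$. If $e\notin P$, they are the tree edges on the cycle closed by $e$. These are exactly the exceptions in the definitions of $T_C$ and $T_L$, which gives (2). ∎

### 3.2. Replacing an edge

We use two elementary observations.

**(i)** If $G$ is the union of two graphs sharing exactly one vertex, then $T(G)$ is the product of their polynomials. Indeed, spanning trees are chosen independently in the two parts, and exchanges occur only within a part.

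**(ii)** Replacing an edge $f$ by $K$ does not change the type of any other edge, and it commutes with deleting or contracting that edge. Indeed, no two vertices of the original graph are identified, so loops are unchanged. Since $K$ is connected, it joins the ends of $f$ just as $f$ did, so bridges are unchanged. Commutation is immediate from the construction.

**Proposition 3.** *Replacing an edge $f$ of $M$ by $N\setminus e$ has the same effect on $T$ as changing the weight of $f$ to $w(N)$.*

*Proof.* Let $G$ be the result of the replacement. If $f$ is not last in $M$, then $M$ and $G$ have the same last edge. By (ii), formula (1) reduces the claim to the same claim for graphs with fewer edges than $M$. By induction, we may therefore assume that $f$ is last. By (1), we must then show that
$$T(G)=\begin{cases}T(N\setminus e)\,T(M/f)&\text{if $f$ is a bridge,}\\ T(N/e)\,T(M\setminus f)&\text{if $f$ is a loop,}\\ T_L\,T(M/f)+T_C\,T(M\setminus f)&\text{if $f$ is ordinary.}\end{cases}$$

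If $f$ is a bridge, then $G$ consists of $N\setminus e$ with the two components of $M\setminus f$ attached at single vertices, and $M/f$ consists of those two components joined at a vertex. If $f$ is a loop, then $G$ consists of $N/e$ and $M\setminus f$ joined at a vertex. Both cases follow from (i).

If $f$ is ordinary, reverse the roles of the two graphs. Put $e$ first in $N$. Then $G$, with its edge order, is also the result of *replacing $e$ in $N$ by $M\setminus f$*.

Use (1) repeatedly to remove the edges of $N\setminus e$, both from $N$ and from $G$. By (ii), the two computations have the same branches with the same coefficients. Each branch for $N$ ends at the single edge $e$, as a bridge or as a loop. The matching branch for $G$ ends at $M\setminus f$ or at $M/f$, respectively. Thus
$$T(N)=c\,x_e+\ell\,y_e,\qquad T(G)=c\,T(M\setminus f)+\ell\,T(M/f),$$
where $c$ and $\ell$ do not depend on the weight of $e$. Taking $(x_e,y_e)=(1,0)$ and $(0,1)$ in (2) gives $c=T_C$ and $\ell=T_L$. ∎

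### 3.3. Moving an edge

Call two weights $(x,y,A,B)$ and $(x',y',A',B')$ *compatible* if
$$(x-A)B'=(x'-A')B\qquad\text{and}\qquad (y-B)A'=(y'-B')A.\tag{3}$$
Every weight is compatible with itself. The generators of $I_1$ say precisely that $w_+$ and $w_-$ are compatible.

**Lemma 4.** *If two edges $f,g$ are consecutive in the order and have compatible weights, then swapping their places in the order does not change $T(G)$.*

Nothing is assumed about the other weights.

*Proof.* By (1) we may remove all later edges, so assume that $f$ and $g$ are the last two. Apply (1) twice. If one of them is a loop or a bridge, then removing either edge does not change the type of the other, and both orders give the same expression.

Suppose both are ordinary. Let $p=1$ if they are parallel, and $p=0$ otherwise. Let $s=1$ if they are in series, meaning that $G\setminus\{f,g\}$ is disconnected, and $s=0$ otherwise. In $G/g$, the edge $f$ is a loop if $p=1$ and is ordinary otherwise. In $G\setminus g$, it is a bridge if $s=1$ and is ordinary otherwise.

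The terms in which both edges are contracted, or both are deleted, are the same for the two orders. When $g$ is last, the remaining terms are
$$A_g\bigl(B_f+p(y_f-B_f)\bigr)\,T(G/g\setminus f)\;+\;B_g\bigl(A_f+s(x_f-A_f)\bigr)\,T(G/f\setminus g).$$
If $p=s=0$, this is symmetric in $f$ and $g$.

Otherwise, for any edge set $S$ avoiding $f$ and $g$, the set $S\cup\{f\}$ is a spanning tree exactly when $S\cup\{g\}$ is. So $G/g\setminus f$ and $G/f\setminus g$ have the same spanning trees, and hence the same polynomial. Its total coefficient is
$$(A_gB_f+A_fB_g)+p\,(y_f-B_f)A_g+s\,(x_f-A_f)B_g,$$
which is symmetric in $f$ and $g$ by (3). ∎

**Lemma 5.** *If a weight $w=(x,y,A,B)$ is compatible with the weight of every edge of $N\setminus e$, then it is compatible with $w(N)$.*

*Proof.* Give $e$ the weight $w$ and move it from first place to last. By Lemma 4, $T(N)$ does not change, so (2) and (1) give
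$$x\,T_C+y\,T_L=A\,T(N/e)+B\,T(N\setminus e).\tag{4}$$
The weights $(x-A,\,B,\,0,\,B)$ and $(A,\,y-B,\,A,\,0)$ satisfy the same hypothesis as $w$: each leaves one equation of (3) unchanged and turns the other into $0=0$. Applying (4) to them gives
$$(x-A)\,T_C=\bigl(T(N\setminus e)-T_L\bigr)B,\qquad (y-B)\,T_L=\bigl(T(N/e)-T_C\bigr)A .$$
This is (3) for $w$ and $w(N)$. ∎

### 3.4. Proof of Theorem 1

Take $R=\mathbb Z[\Lambda]/I_1$, so that any two signed edges have compatible weights.

(a) Adjacent transpositions generate all reorderings, so $T$ is order independent by Lemma 4. By (2), $T_C$ and $T_L$ are the values of $T(N)$ when $e$ is first and $(x_e,y_e)$ is $(1,0)$ or $(0,1)$. Lemma 4 lets us reorder the other edges while $e$ stays first, so these are order independent too.

(b) The substitution sends the pair $(w_\varepsilon,w_{-\varepsilon})$ to $(w(N),w_{-\varepsilon})$. This pair is compatible by Lemma 5, so both generators of $I_1$ are sent to zero in $R$.

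(c) Apply Proposition 3 once for each edge of $M$ of sign $\varepsilon$. It shows that $T(M\otimes_\varepsilon N)$ equals $T(M)$ computed with weight $w(N)$ on those edges. This is $\sigma(T(M))$. ∎

## 4. Complements

### The most general ring

Let $I_0\subset\mathbb Z[\Lambda]$ be generated by all differences $T(G,<)-T(G,<')$, where $G$ is a signed graph and $<,<'$ are two edge orders. Then $\mathbb Z[\Lambda]/I_0$ is the most general quotient in which $T$ is order independent. Bollobás and Riordan [1, Theorem 2] give explicit generators for $I_0$, which we do not need. As noted in [6], $I_0$ is strictly smaller than $I_1$.

**Corollary 6.** *Fix any order on the edges of $N\setminus e$, and use it to define the substitution $\sigma$ on $\mathbb Z[\Lambda]$. Then $\sigma(I_0)\subseteq I_0$, and $T(M\otimes_\varepsilon N)=\sigma(T(M))$ in $\mathbb Z[\Lambda]/I_0$.*

*Proof.* Apply Proposition 3 with $R=\mathbb Z[\Lambda]$. For every signed graph $G$ and order $<$, it shows that $\sigma(T(G,<))$ is the polynomial of $G\otimes_\varepsilon N$ in the induced block order. Hence $\sigma$ sends $T(G,<)-T(G,<')$ to the difference of the polynomials of $G\otimes_\varepsilon N$ in two orders, which lies in $I_0$. Taking $G=M$ gives the formula. ∎

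### More colours

With any set of colours in place of $\{+,-\}$, let $I_1$ be generated by the relations (3) for all pairs of colours. Section 3.4 applies unchanged, because Lemma 5 makes $w(N)$ compatible with the weight of every colour. This gives the formula of [7] for connected coloured graphs.

### Matroids and disconnected graphs

Read "basis" for "spanning tree" and "coloop" for "bridge". Replacing $f$ by $N\setminus e$ gives the matroid whose bases are the sets
$$(P\setminus\{f\})\cup(Q\setminus\{e\}),$$
where $P$ is a basis of $M$, $Q$ is a basis of $N$, and exactly one of $f\in P$ and $e\in Q$ holds.

If $f$ is a coloop, this matroid is $(M/f)\oplus(N\setminus e)$. If $f$ is a loop, it is $(M\setminus f)\oplus(N/e)$. If $f$ is ordinary, it is the 2-sum, whose description is symmetric in $(M,f)$ and $(N,e)$. These are the three descriptions used in Proposition 3.

Observation (i) holds for direct sums. For (ii), every basis $P$ of $M$ occurs above, because $e$ is ordinary. So an element $g\ne f$ of $M$ lies in all bases, or in none, exactly when it did before the replacement. Selecting the bases that contain or avoid $g$ gives the commutation.

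Lemma 2 uses only basis exchanges. In Lemma 4, "parallel" and "in series" mean that $\{f,g\}$ is a circuit or a cocircuit, and in either case interchanging $f$ and $g$ preserves the set of bases.

Thus the whole proof holds for matroids. In particular, it holds for disconnected graphs, with maximal spanning forests in place of spanning trees.

### The edge $e$ must be ordinary

Let $M$ consist of two parallel edges of opposite signs, so that $T(M)=x_+B_-+y_+A_-$. Let $N$ consist of $e$ alone, as a loop or a bridge. With the spanning forest convention, all four entries of $w(N)$ equal $1$, and the positive substitution gives $A_-+B_-$. But $M\otimes_+N$ is a single negative edge, whose polynomial is $x_-$ or $y_-$. Neither equals $A_-+B_-$ modulo $I_1$, since $I_1$ is generated by homogeneous quadratics.
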